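\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\title{A short proof that spectral sets in $\Z_{p^2qr}$ tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Somlai's theorem that the spectral subsets of $\Z_{p^2qr}$ are tiles, for distinct primes $p$, $q$, $r$. One of the three primes is removed by passing to a field of positive characteristic, and the same argument covers $\Z_{p^aqr}$ for every $a$.
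\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded measurable set of positive measure. It is a \emph{tile} if some family of its translates partitions $\R^d$ up to a null set, and it is \emph{spectral} if some family of exponentials $e^{2\pi i\langle\la,x\rangle}$ is an orthogonal basis of $L^2(\Omega)$.

Fuglede \cite{Fug} conjectured that these two properties are equivalent. The first counterexample is due to Tao \cite{Tao}. Both implications fail for $d\ge3$ \cite{KM,FMM}, and a recent preprint gives counterexamples for $d=2$ \cite{Zplane}. On the line the problem is open. It reduces to the analogous problem for finite cyclic groups by the work of Dutkay and Lai \cite{DL} and a preprint of Fu and Song \cite{FS}.

Throughout, $p$, $q$ and $r$ are distinct primes. Spectral sets were shown to tile in $\Z_{p^a}$ by \L aba \cite{Laba}, in $\Z_{p^aq}$ by Malikiosis and Kolountzakis \cite{MK}, in $\Z_{p^aq^2}$ by Kiss, Malikiosis, Somlai and Vizer \cite{KMSV}, and in $\Z_{pqr}$ by Shi \cite{Shi}. Somlai \cite{Som} settled $\Z_{p^2qr}$ by an analysis of the possible values of the greatest common divisor of $p^2qr$ and the size of the set. Starting from these cases, Zhang \cite{Zring} reached $\Z_{p^aqr}$ with a longer case analysis in the group ring. Recent preprints treat all square-free orders \cite{TZ} and all orders $p^aq^b$ \cite{SW}.

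We give a new proof of the following theorem. The case $a=2$ is the main result of \cite{Som}, and the general case is that of \cite{Zring}.

\begin{thm}\label{thm:main}
Let $p$, $q$, $r$ be distinct primes and let $a\ge1$. If $S\subset\Z_{p^aqr}$ is spectral, then $S$ is a tile.
\end{thm}

Every tile of $\Z_{p^aqr}$ is spectral by \cite[Theorem 1.5]{Mal}, so the two properties coincide in these groups.

The proof has two cases. If $qr$ divides $|S|$, we write down a tiling complement. Otherwise we may assume $q\nmid|S|$. Then the image of $S$ in $\Z_{p^ar}$ satisfies the orthogonality relations in characteristic $q$. We show that these weaker relations already force tiling in $\Z_{p^ar}$.

The idea of deleting a prime that does not divide $|S|$ appears in \cite{FKMS,Som26} for large primes. The closest earlier result is the elimination theorem of Tan and Zhang \cite{TZ}: the projection is again spectral over $\C$ provided that the deleted prime is odd. Together with \cite{MK}, it would settle our second case except when $2$ is the only one of $q,r$ not dividing $|S|$. By staying in characteristic $q$ we need neither theorem, and the prime $2$ is not exceptional. Apart from linear algebra, we use only basic properties of cyclotomic polynomials. In particular we use no structure theorem for vanishing sums of roots of unity and no known case of the conjecture. The sources of the individual steps are indicated where they occur.

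\section{Spectral pairs in cyclic groups}

A set $S\subset\Z_n$ is a \emph{tile} if there is $T\subset\Z_n$ with $S+T=\Z_n$ and $|S||T|=n$. For $u\mid n$ we also write $\Z_u$ for the subgroup of order $u$ of $\Z_n$. Tilings lift from quotients in the following way.
\begin{equation}\label{eq:lift}
\parbox{0.85\textwidth}{Suppose that the image $\bar S$ of $S$ in $\Z_{n/u}$ is a tile. If $|\bar S|=|S|$, or if $S$ is a union of $\Z_u$-cosets, then $S$ is a tile.}
\end{equation}
Indeed, take a tiling complement of $\bar S$. In the first case let $T$ be its full preimage, and in the second let $T$ contain one preimage of each of its elements.

The \emph{mask polynomial} of $S$ is $m_S(x)=\sum_{s\in S}x^s$, with exponents in $\{0,\dots,n-1\}$. We write $D(S)$ for the set of orders of the nonzero elements of $S-S$. A nonempty set $S$ is \emph{spectral} if there is $\La\subset\Z_n$ with $|\La|=|S|$ such that the characters $s\mapsto e^{2\pi i\la s/n}$, $\la\in\La$, are pairwise orthogonal on $S$. Since the cyclotomic polynomials $\Phi_d$ are irreducible, orthogonality means that
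\begin{equation}\label{eq:spectral}
\Phi_d\mid m_S\ \text{ in }\Z[x]\quad\text{for every }d\in D(\La).
\end{equation}
We then call $(S,\La)$ a \emph{spectral pair}.

This notion makes sense over other fields. From now on $F$ is an algebraically closed field whose characteristic does not divide $n$, so the $n$th roots of unity in $F$ form a cyclic group of order $n$.

\begin{defn}
Two sets $S,\La\subset\Z_n$ form an \emph{$F$-pair} $(S,\La)$ if $|S|=|\La|$ and
\begin{itemize}
\item[(P1)] $|S|\ne0$ in $F$,
\item[(P2)] $m_S(\xi)=0$ for every $\xi\in F^\times$ whose order belongs to $D(\La)$.
\end{itemize}
\end{defn}

The $\C$-pairs are exactly the spectral pairs.

\section{Preliminary lemmas}

The first two lemmas are familiar facts about characters, stated over $F$.

\begin{lem}\label{lem:dual}
If $S,\La\subset\Z_n$ satisfy \textup{(P1)} and \textup{(P2)}, then $|\La|\le|S|$. If equality holds, then $(\La,S)$ is also an $F$-pair.
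\end{lem}

\begin{proof}
Let $\zeta\in F$ have order $n$, and put $M=(\zeta^{\la s})_{\la\in\La,\,s\in S}$ and $M'=(\zeta^{-\la s})_{s\in S,\,\la\in\La}$. The $(\la,\la')$ entry of $MM'$ is $m_S(\zeta^{\la-\la'})$, so $MM'=|S|I$. This matrix is invertible, whence $|\La|\le|S|$. If equality holds, then $M'M=|S|I$ as well, that is, $m_\La(\zeta^{s'-s})=0$ for distinct $s,s'\in S$. As $\zeta$ varies, $\zeta^{s'-s}$ runs through all elements of $F^\times$ having the same order as $s'-s$.
\end{proof}

For $f\colon\Z_n\to F$ put $m_f(x)=\sum_{t=0}^{n-1}f(t)x^t$. Thus $m_S$ corresponds to the indicator function $1_S$.

\begin{lem}\label{lem:period}
Let $u\mid n$. If $m_f(\xi)=0$ whenever $\xi^n=1$ and $\xi^{n/u}\ne1$, then $f$ is constant on each $\Z_u$-coset.
\end{lem}

\begin{proof}
Let $g(t)=f(t-n/u)-f(t)$. For each of the $n$ roots of $\xi^n=1$ we have $m_g(\xi)=(\xi^{n/u}-1)m_f(\xi)=0$. Since $\deg m_g<n$, we get $g=0$.
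\end{proof}

The next lemma carries the standard reductions of \cite[Section 4]{KMSV} over to $F$. Given a prime $u\mid n$ and a set $A\subset\Z_n$, let $\bar A$ be the image of $A$ in $\Z_{n/u}$, taken as a set, and put
\[
A_k=\{t\in\Z_{n/u}: k+ut\in A\}\qquad(0\le k<u).
\]
The map $t\mapsto ut$ embeds $\Z_{n/u}$ in $\Z_n$, so $D(A_k)\subset D(A)$.

\begin{lem}\label{lem:descent}
Let $(S,\La)$ be an $F$-pair in $\Z_n$ and let $u$ be a prime divisor of $n$. Suppose that
\begin{itemize}
\item[\textup{(a)}] $\La$ lies in one residue class modulo $u$, or
\item[\textup{(b)}] $S$ is a union of $\Z_u$-cosets.
\end{itemize}
Then $(\bar S,\La_k)$ is an $F$-pair in $\Z_{n/u}$ whenever $\La_k\neq\emptyset$. In case \textup{(a)} we have $|\bar S|=|S|$. In case \textup{(b)} every residue class modulo $u$ contains exactly $|\La|/u$ elements of $\La$.
\end{lem}

\begin{proof}
In case (a), say $\La\subset k+u\Z_n$, we have $m_\La(\xi)=|\La|\xi^k\ne0$ for $\xi$ of order $u$. By Lemma \ref{lem:dual} this gives $u\notin D(S)$, so $|\bar S|=|S|$.

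Put $e=1$ in case (a) and $e=u$ in case (b). Then every element of $\bar S$ has exactly $e$ preimages in $S$, and at most $e$ of the sets $\La_k$ are nonempty. We have $m_S(\xi)=e\,m_{\bar S}(\xi)$ whenever $\xi^{n/u}=1$, and $e\ne0$ in $F$. Hence $\bar S$ and $\La_k$ satisfy (P1) and (P2), and Lemma \ref{lem:dual} gives $|\La_k|\le|\bar S|$. But $\sum_k|\La_k|=|S|=e|\bar S|$, so exactly $e$ of the sets $\La_k$ are nonempty, and each of these has $|\bar S|$ elements.
\end{proof}

We come to the main step. The function $f$ in its proof expresses the two-dimensional cube rule of \cite{KMSV}, and the closing comparison of class sizes resembles one in \cite[Section 4]{Zring}.

\begin{lem}\label{lem:key}
Let $n=p^ar$ with $a\ge1$, and let $(S,\La)$ be an $F$-pair in $\Z_n$ with $n\in D(\La)$. Then $S$ is a union of $\Z_p$-cosets or a union of $\Z_r$-cosets.
\end{lem}

\begin{proof}
We use induction on $a$. Assume that $S$ is not a union of $\Z_p$-cosets. An $n$th root of unity with $\xi^{n/p}\ne1$ has order $p^a$ or $n$. So Lemma \ref{lem:period}, applied to $1_S$, shows that $p^a\notin D(\La)$. In other words,
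\begin{equation}\label{eq:classes}
\text{elements of $\La$ that are congruent modulo $r$ are congruent modulo $p$.}
\end{equation}

Next let $f(t)=1_S(t-n/p)-1_S(t)\in F$, so that $m_f(\xi)=(\xi^{n/p}-1)m_S(\xi)$ when $\xi^n=1$. If $\xi^{n/r}\ne1$, then either the first factor is zero, or $\xi$ has order $n$ and the second factor is zero. By Lemma \ref{lem:period}, $f$ is constant on each $\Z_r$-coset. Since $f\ne0$, there is a $\Z_r$-coset on which $f$ has no zero. For each $t$ in this coset, one of $t$ and $t-n/p$ lies in $S$. As $n/r=p^a$ and $n/p=p^{a-1}r$, we obtain
\begin{equation}\label{eq:points}
s_1,\dots,s_r\in S,\ \text{ pairwise incongruent modulo $r$ and all congruent modulo $p^{a-1}$.}
\end{equation}

\textbf{Case 1: $a=1$.} We have $|\La|\le r$ by \eqref{eq:classes} and $|S|\ge r$ by \eqref{eq:points}, so $|S|=r$. If $S$ were not a union of $\Z_r$-cosets either, the same argument with $p$ and $r$ interchanged would give $|S|=p$, a contradiction.

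\textbf{Case 2: $a\ge2$.} Suppose that some $s\in S$ is not congruent to $s_1$ modulo $p$. Then no $s_i-s$ is divisible by $p$, and exactly one is divisible by $r$. Hence $p^a$ and $n$ both belong to $D(S)$, and $\La$ is a union of $\Z_p$-cosets by Lemmas \ref{lem:dual} and \ref{lem:period}. If there is no such $s$, then $S$ lies in one class modulo $p$.

Either way, Lemma \ref{lem:descent} applies to $(\La,S)$ with $u=p$. Together with Lemma \ref{lem:dual}, it shows that $(S_k,\bar\La)$ is an $F$-pair in $\Z_{n/p}$ for every nonempty $S_k$. Since $pr$ divides $n/p$, the set $\bar\La$ still satisfies \eqref{eq:classes} and still has a difference prime to $pr$. By induction, each $S_k$ is a union of $\Z_p$-cosets or a union of $\Z_r$-cosets.

Suppose that both types occur among the nonempty $S_k$. By Lemma \ref{lem:descent}(b), every class modulo $p$ contains $|\bar\La|/p$ elements of $\bar\La$, and every class modulo $r$ contains $|\bar\La|/r$ of them. By \eqref{eq:classes} the first number is a multiple of the second. This gives $p\mid r$, which is false. So the nonempty $S_k$ are all of one type, and $S=\bigcup_k(k+pS_k)$ is of that type too.
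\end{proof}

For $F=\C$ the following proposition is due to \L aba \cite{Laba} and to Malikiosis and Kolountzakis \cite{MK}. We shall need it in positive characteristic.

\begin{prop}\label{prop:two}
Let $n=p^a$ or $n=p^ar$, where $a\ge0$. If $(S,\La)$ is an $F$-pair in $\Z_n$, then $S$ is a tile.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. It suffices to find a prime $u\mid n$ satisfying (a) or (b) of Lemma \ref{lem:descent}, because then $\bar S$ is a tile by induction and $S$ is a tile by \eqref{eq:lift}. Assume that (a) fails for every prime $u\mid n$.

If $n$ is a power of a prime $u$, then $n\in D(\La)$, and Lemma \ref{lem:period} gives (b).

Otherwise $n=p^ar$ with $a\ge1$, and again $n\in D(\La)$, as in \cite[Lemma 3.2]{Som}. Indeed, choose $\la,\la'\in\La$ incongruent modulo $p$. If they are also incongruent modulo $r$, then $\la-\la'$ has order $n$. If not, choose $\la''\in\La$ in another class modulo $r$; then $\la''-\la$ or $\la''-\la'$ has order $n$. Now Lemma \ref{lem:key} gives (b) for $u=p$ or $u=r$.
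\end{proof}

\section{Proof of the main result}

Let $n=p^aqr$ and let $(S,\La)$ be a spectral pair in $\Z_n$. By Lemma \ref{lem:dual}, $(\La,S)$ is a spectral pair as well.

\subsection{$|S|$ is divisible by $qr$}

Let $J$ be the set of those $j\in\{1,\dots,a\}$ for which $\Phi_{p^j}\mid m_\La$. Since $\Phi_{p^j}(1)=p$, the number $m_\La(1)=|S|$ is divisible by $p^{|J|}$. Hence $|S|\ge p^{|J|}qr$. Following the construction of Coven and Meyerowitz \cite{CM}, put
\[
T=\Bigl\{\sum_{j\in\{1,\dots,a\}\setminus J}t_j\,\frac{n}{p^j}\ :\ 0\le t_j<p\Bigr\}\subset\Z_n .
\]
The difference of two such sums with different digits has order $p^j$, where $j\notin J$ is the largest index at which the digits differ. Thus $|T|=p^{a-|J|}$, and $D(T)$ is disjoint from $D(S)$ by \eqref{eq:spectral} for the pair $(\La,S)$. So the sums $s+t$ with $s\in S$ and $t\in T$ are all distinct. There are $|S||T|\ge n$ of them, and therefore $S$ is a tile.

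\subsection{$|S|$ is not divisible by $qr$}

By symmetry we may assume $q\nmid|S|$. Let $F$ be the algebraic closure of $\F_q$, and let $\bar S$ and $\bar\La$ be the images of $S$ and $\La$ in $\Z_{n/q}=\Z_{p^ar}$. We show that $(\bar S,\bar\La)$ is an $F$-pair.

Since $\Phi_q(1)=q$ does not divide $|S|=|\La|$, the polynomial $\Phi_q$ divides neither $m_S$ nor $m_\La$. So $q$ belongs to neither $D(\La)$ nor $D(S)$. Hence $|\bar S|=|S|=|\La|=|\bar\La|$, and (P1) holds.

For (P2), let $d\in D(\bar\La)$. Then $d$ or $dq$ belongs to $D(\La)$, so $\Phi_d$ or $\Phi_{dq}$ divides $m_S$ in $\Z[x]$. As $q\nmid d$, we have
\[
\Phi_{dq}(x)=\Phi_d(x^q)/\Phi_d(x)=\Phi_d(x)^{q-1}\quad\text{in }\F_q[x].
\]
(This identity is also used in \cite[Lemma 3.6]{Som}, a lemma credited there to Malikiosis.) In both cases $\Phi_d$ divides $m_S$ in $\F_q[x]$. Consequently $m_{\bar S}(\xi)=m_S(\xi)=0$ for every $\xi\in F^\times$ of order $d$, which is (P2).

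By Proposition \ref{prop:two}, $\bar S$ tiles $\Z_{p^ar}$. Since $|\bar S|=|S|$, it follows from \eqref{eq:lift} that $S$ tiles $\Z_n$. This proves Theorem \ref{thm:main}.\qed

\begin{rem}
The primes are distinct here, as they are in the argument of \cite{Som}. If some of them coincide, the order $p^2qr$ takes one of the forms $p^4$, $p^3q$, $p^2q^2$. The first two are covered by Proposition \ref{prop:two} with $F=\C$, and the third by the earlier theorem of \cite{KMSV} quoted in the introduction.
\end{rem}

\end{document}
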